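\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Quons, random subarrangements\\ and the smallest eigenvalue of the $q$-symmetriser}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the order of magnitude of the smallest eigenvalue of Zagier's
matrix $\big(q^{\operatorname{inv}(\sigma^{-1}\tau)}\big)_{\sigma,\tau\in\Sn_n}$,
which defines the scalar product of the $q$-Fock space. For all $n$ and all
$-1<q<1$ it lies between $(1-|q|)^{n-1}$ and $(4(1-|q|))^{n-1}$, whereas the
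classical lower bound is of the form $\exp(-cn/(1-|q|))$. For $|q|\le 1/12$ we
compute it exactly for every $n$. We also show that its exponential rate is
asymptotic to a constant multiple of $1-|q|$ when $|q|$ tends to $1$. The lower
bound extends to Varchenko matrices and to Fock spaces twisted by a
Yang--Baxter operator.

\medskip
\noindent{\bf R\'esum\'e.}
Nous d\'eterminons l'ordre de grandeur de la plus petite valeur propre de la
matrice de Zagier, qui d\'efinit le produit scalaire de l'espace de Fock
$q$-d\'eform\'e~: elle est comprise entre $(1-|q|)^{n-1}$ et
$(4(1-|q|))^{n-1}$. Nous la calculons exactement pour $|q|\le 1/12$, et nous
montrons que son taux exponentiel est \'equivalent \`a un multiple de $1-|q|$
lorsque $|q|$ tend vers $1$. La minoration s'\'etend aux matrices de Varchenko
et aux espaces de Fock tordus par un op\'erateur de Yang--Baxter.

\medskip
\noindent{\bf Keywords:} $q$-commutation relations, Inversions, Hyperplane
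arrangements, Indecomposable permutations
\end{abstract}

\section{Introduction}

In the work of Greenberg \cite{Gr} and of Bo\.zejko and Speicher \cite{BS1},
bosons and fermions appear as the two ends of a one-parameter family of
particles, the \emph{quons}. These are described by operators $a_i$ and a unit
vector $\Omega$ such that
\begin{equation}\label{qccr}
 a_ia_j^*-q\,a_j^*a_i=\delta_{i,j},\qquad\hbox{and}\qquad a_i\Omega=0 .
\end{equation}
Write the permutations of $\Sn_n$ as words, and let $d(\sigma,\tau)$ be the
number of pairs of letters which appear in different orders in $\sigma$ and
$\tau$. Thus $d(\sigma,\tau)=\ell(\sigma^{-1}\tau)$, where $\ell$ is the number
of inversions. Normal ordering shows that the Gram matrix of the vectors
$a^*_{\sigma(1)}\cdots a^*_{\sigma(n)}\Omega$ is
$$
 \Gamma_n(q)=\Big(q^{d(\sigma,\tau)}\Big)_{\sigma,\tau\in\Sn_n}.
$$
This is the matrix of right multiplication by the \emph{$q$-symmetriser}
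$P_n(q)=\sum_{\sigma\in\Sn_n}q^{\ell(\sigma)}\sigma$.

The model makes sense because $\Gamma_n(q)$ is positive definite for $-1<q<1$.
This was proved in \cite{BS1}, and by Zagier \cite{Za} through the evaluation
$$
 \det\Gamma_n(q)=\prod_{k=2}^n\big(1-q^{k^2-k}\big)^{n!\,(n-k+1)/(k^2-k)} .
$$
Varchenko \cite{Va} extended such factorisations to all real hyperplane
arrangements. The inverse of $\Gamma_n(q)$ was studied in \cite{BS2,MS}, and its
kernel at roots of unity in \cite{HS,De}. Much less is known about the
eigenvalues. The largest one is $[n]_{|q|}!$, where
$[n]_q!=\prod_{j=1}^n(1+q+\dots+q^{j-1})$. The smallest one, which we denote by
$\lambda_n(q)$, measures by how much the matrix is positive definite. To our
knowledge even its order of magnitude was unknown. We prove:

\begin{theorem}\label{main}
For any $n\ge1$ and $-1<q<1$, we have:
$$
 (1-|q|)^{n-1}\ \le\ \lambda_n(q)\ \le\ \big(4(1-|q|)\big)^{n-1}.
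$$
\end{theorem}

When $q$ is not too large there is a closed formula, valid on an interval which
does not depend on $n$.

\begin{theorem}\label{exact}
For any $n\ge1$ and $0<|q|\le 1/12$, the smallest eigenvalue of $\Gamma_n(q)$ is
simple, and
$$
 \lambda_n(q)=\prod_{j=1}^n\frac{1-(-|q|)^j}{1+|q|}.
$$
\end{theorem}

We will see that the limit $\omega(q)=\lim_{n\to\infty}\lambda_n(q)^{1/n}$
exists. Theorem~\ref{exact} gives $\omega(q)=1/(1+|q|)$ for $|q|\le1/12$. At the
other end of the interval we have:

\begin{theorem}\label{asymp}
There is a constant $\kappa$, with $\sqrt5\le\kappa\le4$, such that
$$
 \omega(q)\sim\kappa\,(1-|q|)\quad\hbox{as $|q|\to1$.}
$$
\end{theorem}

The closest earlier result is due to Dykema and Nica \cite{DN}. They proved the
operator inequality
\begin{equation}\label{onestep}
 P_{n+1}(q)\ge\gamma\,P_n(q),\qquad\hbox{with}\qquad
 \gamma=\frac1{1-|q|}\prod_{k\ge1}\frac{1-|q|^k}{1+|q|^k}.
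\end{equation}
Bo\.zejko \cite{Bo} gave an inequality of the same kind for twisted Fock spaces,
and such inequalities are a standard tool in the study of $q$-Gaussian algebras,
see for example \cite{MiS}. Iterating \eqref{onestep} gives
$\lambda_n(q)\ge\gamma^{n-1}$. This is weaker than Theorem~\ref{main} for every
$q\neq0$ and $n\ge2$, and near $|q|=1$ the difference is large, since
$\log\gamma\sim-\pi^2/(4(1-|q|))$. We show in the last section that the best
possible constant in \eqref{onestep} is itself exponentially small in
$1/(1-|q|)$. So Theorem~\ref{main} cannot be obtained by improving $\gamma$.

The number $\lambda_n(q)$ occurs under several names.

\begin{prop}\label{names}
For any $n\ge1$ and $-1<q<1$, each of the following is equal to $\lambda_n(q)$:
\begin{itemize}
\item the best constant $\lambda$ such that
 $\langle\xi,P_n(q)\xi\rangle\ge\lambda\|\xi\|^2$ for all $\xi\in H^{\otimes n}$,
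 where $H$ is a Hilbert space of dimension at least $n$; the left-hand side is
 the square of the $q$-Fock norm \cite{BS1},
\item the smallest eigenvalue of the Varchenko matrix of the braid arrangement,
 with all weights equal to $q$ \cite{Va},
\item the smallest eigenvalue of the Mallows kernel on rankings of $n$ objects,
 when $q>0$ \cite{MR}.
\end{itemize}
\end{prop}

Indeed the last two matrices are $\Gamma_n(q)$ itself, and $H^{\otimes n}$ is a
unitary representation of $\Sn_n$ which contains the regular one.

\medskip
\noindent{\bf Remark.} Some restriction on $q$ is needed in Theorem~\ref{exact}.
On the two-dimensional representation of $\Sn_3$, the element $P_3(q)$ acts as
$(1-q^2)(1-q\,w_0)$, where $w_0=321$. It follows that, for $0\le q<1$,
$$
 \lambda_3(q)=(1-q)\min\big(1-q+q^2,\ 1-q^2\big),
$$
so the formula fails for $q>1/2$. The value $1/12$ comes from our estimates and
we do not claim that it is optimal. We do not know a formula for $\lambda_n(q)$
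on the whole interval, nor the value of $\kappa$.

\medskip
The three theorems are proved in the next three sections, by means of random
subarrangements, indecomposable permutations and an inversion formula
respectively. The last section gives some consequences.

\section{Two bounds using random subarrangements and commutators}

Throughout, $s_i$ is the transposition $(i,i+1)$, and $\Sn_m\subset\Sn_n$ is
generated by $s_1,\dots,s_{m-1}$. We put $P_0=1$. The group algebra $\C[\Sn_n]$
has the involution $\sigma^*=\sigma^{-1}$. Norms, spectra and inequalities refer
to the regular representation, so an inequality also holds in every unitary
representation. We will often use that a product of two commuting nonnegative
elements is nonnegative.

The $*$-automorphism $\sigma\mapsto\sgn(\sigma)\sigma$ sends $P_n(q)$ to
$P_n(-q)$. Hence
\begin{equation}\label{sym}
 \lambda_n(q)=\lambda_n(-q).
\end{equation}

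\subsection{The lower bound}

\begin{definition}
Let $\mathcal A$ be a finite set of hyperplanes in $\mathbb R^d$, with weights
$q_H\in[-1,1]$. The \emph{Varchenko matrix} $V$ is indexed by the chambers of
$\mathcal A$, and $V(C,C')$ is the product of $q_H$ over the hyperplanes $H$
which separate $C$ from $C'$. A \emph{wall} of $C$ is a hyperplane which
contains a facet of $C$.
\end{definition}

That $V$ is positive semidefinite is classical; the argument by separating walls
goes back at least to Bo\.zejko, Januszkiewicz and Spatzier \cite{BJS}. We write
it in probabilistic form, and keep one family of terms instead of discarding
them all.

\begin{prop}\label{walls}
For any complex function $f$ on the chambers, we have:
$$
 \langle f,Vf\rangle\ \ge\ \sum_C|f(C)|^2\prod_{H\text{ wall of }C}(1-|q_H|).
$$
\end{prop}

\begin{proof}
Fix a chamber $C_0$, and let $\eta(C)=\pm1$ be the parity of the number of
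hyperplanes of negative weight which separate $C_0$ from $C$. Conjugating $V$ by
the diagonal matrix $\eta$ replaces each $q_H$ with $|q_H|$. So we may assume
that all weights are nonnegative.

Let $\mathcal B\subset\mathcal A$ be the random subarrangement in which each $H$
is kept with probability $1-q_H$, independently of the others. Two chambers $C$
and $C'$ of $\mathcal A$ lie in the same chamber of $\mathcal B$ exactly when no
hyperplane separating them is kept. This has probability $V(C,C')$. Therefore
$$
 \langle f,Vf\rangle=\mathbb E\sum_{K\text{ chamber of }\mathcal B}
 \Big|\sum_{C\subset K}f(C)\Big|^2 .
$$
A chamber is the intersection of the open half-spaces given by its walls. So if
all the walls of $C$ are kept, then $C$ is itself a chamber of $\mathcal B$, and
it contributes $|f(C)|^2$ to the sum. This event has probability
$\prod(1-q_H)$, the product being over the walls of $C$. All other contributions
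are nonnegative.
\end{proof}

The braid arrangement consists of the hyperplanes $x_i=x_j$ in $\mathbb R^n$.
Its chambers are the regions $x_{\sigma(1)}<\dots<x_{\sigma(n)}$. Each of them
has $n-1$ walls, and those indexed by $\sigma$ and $\tau$ are separated by
$d(\sigma,\tau)$ hyperplanes. Proposition~\ref{walls} thus gives the lower bound
in Theorem~\ref{main}.

\subsection{The upper bound}

By \eqref{sym} we may take $0\le q<1$. We put $\eps=1-q$ and write $\lambda_n$
for $\lambda_n(q)$.

\begin{lem}\label{bracket}
For any $a,b\ge1$, we have
$\lambda_{a+b}\le(1-q^{ab})\lambda_a\lambda_b\le ab\,\eps\,\lambda_a\lambda_b$.
\end{lem}

\begin{proof}
Let $u$ be a unit eigenvector for $\lambda_a$, seen as a linear combination of
words on the letters $1,\dots,a$. Let $v$ be a unit eigenvector for $\lambda_b$,
written on the letters $a+1,\dots,a+b$. For words $\alpha,\alpha'$ occurring in
$u$ and $\beta,\beta'$ occurring in $v$, we have
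$$
 d(\alpha\beta,\alpha'\beta')=d(\beta\alpha,\beta'\alpha')
 =d(\alpha,\alpha')+d(\beta,\beta'),\qquad
 d(\alpha\beta,\beta'\alpha')=ab+d(\alpha,\alpha')+d(\beta,\beta').
$$
Consider the commutator $w=uv-vu$ for the concatenation product. The supports of
$uv$ and $vu$ are disjoint, so $\|w\|^2=2$, and the relations above give
$\langle w,\Gamma_{a+b}\,w\rangle=2(1-q^{ab})\lambda_a\lambda_b$.
\end{proof}

In particular the sequence $(\lambda_n)$ is submultiplicative. By Fekete's
lemma, $\omega(q)$ exists and equals $\inf_n\lambda_n^{1/n}$.

\begin{lem}\label{double}
For any $n\ge1$, we have $\omega(q)\le(4n^2\eps\lambda_n)^{1/n}$. If $m$ is a
power of $2$, then $\lambda_m\le(4\eps)^{m-1}/m^2$.
\end{lem}

\begin{proof}
Let $y_n=4n^2\eps\lambda_n$. Lemma~\ref{bracket} with $a=b=n$ gives
$y_{2n}\le y_n^2$, hence $y_{2^jn}\le y_n^{2^j}$. Taking the root of order $2^jn$
and letting $j$ tend to infinity gives the first assertion. The second one is
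the case $n=1$, since $y_1=4\eps$.
\end{proof}

If $n$ is not a power of $2$, write $n=m+b$ where $m$ is a power of $2$ and
$1\le b<m$. By induction and the two lemmas,
$$
 \lambda_n\le mb\,\eps\cdot\frac{(4\eps)^{m-1}}{m^2}\cdot(4\eps)^{b-1}
 =\frac b{4m}\,(4\eps)^{n-1}.
$$
This completes the proof of Theorem~\ref{main}.

\section{An exact formula using indecomposable permutations}

In this section $0<q\le1/12$. In view of \eqref{sym} we work with
$$
 Q_n=P_n(-q),\qquad\hbox{and}\qquad \mu_n=[n]_{-q}!\,,
$$
where $\mu_0=1$. The positive number $\mu_n$ is the value of $Q_n$ on the
trivial representation, and it is the product in Theorem~\ref{exact}. The plan
is to bound $Q_n-\mu_n$ from below by a positive combination of the elements
$$
 T_i=\mu_{n-i-1}\,Q_{i-1}D_i,\qquad\hbox{where}\quad D_i=1-s_i,\quad 1\le i\le n-1 .
$$
The element $Q_{i-1}$ is positive definite by Theorem~\ref{main}, and it
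commutes with $D_i\ge0$. So $T_i$ is nonnegative and has the same kernel as
$D_i$.

\subsection{The decomposition}

\begin{definition}
A permutation $\sigma\in\Sn_k$ is \emph{indecomposable} if it stabilises no set
$\{1,\dots,j\}$ with $1\le j<k$. Equivalently, each of $s_1,\dots,s_{k-1}$ occurs
in its reduced words. We denote by $\mathcal I_k$ the set of these permutations,
and we put
$$
 I_k=\sum_{\sigma\in\mathcal I_k}(-q)^{\ell(\sigma)}\sigma,\qquad
 \iota_k=\sum_{\sigma\in\mathcal I_k}(-q)^{\ell(\sigma)},\qquad
 J_k=I_k-\iota_k .
$$
For $x\in\C[\Sn_k]$, the element $x^{(a)}$ is obtained from $x$ by replacing each
$s_r$ with $s_{a+r}$.
\end{definition}

\begin{prop}\label{decomp}
For any $n\ge1$, we have:
\begin{equation}\label{eqdecomp}
 Q_n-\mu_n=\sum_{k=2}^n\ \sum_{a=0}^{n-k}\mu_{n-a-k}\,Q_a\,J_k^{(a)} .
\end{equation}
\end{prop}

\begin{proof}
A permutation is in a unique way a direct sum of indecomposable ones, and the
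numbers of inversions add up. So $Q_n$ is the sum, over all compositions
$(k_1,k_2,\dots)$ of $n$, of the products
$I_{k_1}I_{k_2}^{(k_1)}I_{k_3}^{(k_1+k_2)}\cdots$. In the same way $\mu_n$ is the
sum of the products $\iota_{k_1}\iota_{k_2}\cdots$.

Replace each $I_k$ with $\iota_k+J_k$ and expand, noting that $J_1=0$. The terms
without any factor $J$ add up to $\mu_n$. We sort the other terms according to
their last factor $J$, say $J_k^{(a)}$. What precedes this factor adds up to
$Q_a$, and what follows it adds up to $\mu_{n-a-k}$.
\end{proof}

\subsection{Two estimates}

The first estimate is the comparison of Dirichlet forms along reduced words, as
used by Diaconis and Saloff-Coste \cite{DSC}. For each permutation $\sigma$ we fix
a reduced word $\sigma=s_{r_1}\cdots s_{r_{\ell(\sigma)}}$.

\begin{lem}\label{local}
We have $J_2=qD_1$ and $J_3\ge-3q^2(D_1+D_2)$. For $k\ge4$,
$$
 J_k\ \ge\ -\sum_{\substack{\sigma\in\mathcal I_k\\ \ell(\sigma)\text{ even}}}
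 \ell(\sigma)\,q^{\ell(\sigma)}\sum_{j=1}^{\ell(\sigma)}D_{r_j}.
$$
\end{lem}

\begin{proof}
Let $E(\sigma)=1-\frac12(\sigma+\sigma^{-1})=\frac12(1-\sigma)^*(1-\sigma)$. This
element is nonnegative, and $E(s_i)=D_i$. As $\mathcal I_k$ is stable under
inversion,
$$
 J_k=-\sum_{\sigma\in\mathcal I_k}(-q)^{\ell(\sigma)}E(\sigma).
$$
This gives $J_2$. It also shows that we get a lower bound for $J_k$ by removing
the permutations of odd length.

For any vector $v$, telescoping gives $\|v-\sigma v\|\le\sum_j\|v-s_{r_j}v\|$. By
the Cauchy--Schwarz inequality, $E(\sigma)\le\ell(\sigma)\sum_jD_{r_j}$, and the
bound for $k\ge4$ follows.

Finally $J_3\ge-q^2(2-s_1s_2-s_2s_1)$. The element $2-s_1s_2-s_2s_1$ vanishes on
the two representations of $\Sn_3$ of dimension one. It acts as $3$ on the
representation of dimension two, where $D_1+D_2$ has eigenvalues $1$ and $3$.
\end{proof}

The second estimate is a crude form of \eqref{onestep}, which is enough here.

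\begin{lem}\label{crude}
Let $c=(1-2q)/(1-q)$. For any $m\ge0$, we have $Q_{m+1}\ge c\,Q_m$ and
$\mu_{m+1}\ge c\,\mu_m$.
\end{lem}

\begin{proof}
Decomposing $\Sn_{m+1}$ into cosets gives $Q_{m+1}=Q_mR$, with
$$
 R=1+\sum_{j=1}^m(-q)^js_ms_{m-1}\cdots s_{m-j+1},\qquad
 \|R-1\|\le\frac q{1-q}=1-c .
$$
The self-adjoint element $Q_m^{-1/2}Q_{m+1}Q_m^{-1/2}=Q_m^{1/2}RQ_m^{-1/2}$ has
the same spectrum as $R$, so it is at least $c$. The second inequality is the
first one in the trivial representation.
\end{proof}

\subsection{The proof}

Let $0\le a\le n-k$ and $1\le r\le k-1$, and put $i=a+r$. Lemma~\ref{crude} gives
$$
 Q_a\le c^{-(r-1)}Q_{i-1},\qquad\hbox{and}\qquad
 \mu_{n-a-k}\le c^{-(k-1-r)}\mu_{n-i-1}.
$$
Both $Q_a$ and $Q_{i-1}$ commute with $D_i$, hence
\begin{equation}\label{shift}
 \mu_{n-a-k}\,Q_aD_{a+r}\ \le\ c^{-(k-2)}\,T_{a+r}.
\end{equation}

We now bound the terms of \eqref{eqdecomp}. Since $Q_a$ is nonnegative and
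commutes with every $x^{(a)}$, the inequalities of Lemma~\ref{local} can be
shifted by $a$ and multiplied by $Q_a$. We then apply \eqref{shift}. Put
$u=q/c$.
\begin{itemize}
\item The terms with $k=2$ add up to $q\sum_iT_i$.
\item The terms with $k=3$ add up to at least $-6qu\sum_iT_i$.
\item Let $k\ge4$ and let $\sigma\in\mathcal I_k$ have even length $\ell$. Then
 $\ell\ge k-1$, so $\ell\ge4$ and $c^{-(k-2)}\le c^{-(\ell-1)}$. For each of the
 $\ell$ letters $r_j$ of $\sigma$, a given $T_i$ arises from at most one value of
 $a$. So $\sigma$ contributes at least $-q\,\ell^2u^{\ell-1}\sum_iT_i$.
\end{itemize}
Let $N_\ell$ be the number of indecomposable permutations, of any size, with
$\ell$ inversions. We have shown that
\begin{equation}\label{final}
 Q_n-\mu_n\ \ge\ q\,(1-\delta)\sum_{i=1}^{n-1}T_i,\qquad\hbox{where}\quad
 \delta=6u+\sum_{\substack{\ell\ge4\\ \ell\text{ even}}}N_\ell\,\ell^2u^{\ell-1}.
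\end{equation}

\begin{lem}
For $0<q\le1/12$, we have $\delta<1$.
\end{lem}

\begin{proof}
The number $u=q(1-q)/(1-2q)$ increases with $q$, so $u\le11/120$ and
$6u\le0.55$.

The indecomposable permutations with four inversions are the five permutations
of $\Sn_4$ of that length and the eight Coxeter elements of $\Sn_5$. So $N_4=13$,
and the term $\ell=4$ is $208u^3<0.17$.

An indecomposable permutation with $\ell$ inversions has size at most $\ell+1$.
Appending fixed points turns it, injectively, into an element of $\Sn_{\ell+1}$.
The inversion table of this element is a list of $\ell$ nonnegative integers
with sum $\ell$. Therefore $N_\ell\le\binom{2\ell-1}{\ell}$, which is at most
$4^\ell/8$ when $\ell\ge6$. For such $\ell$, the term of $\delta$ is thus at most
$\frac12\ell^2(11/30)^{\ell-1}$. This bound is less than $0.12$ for $\ell=6$, and
it is divided by more than $4$ when $\ell$ increases by $2$. So these terms add
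up to less than $0.16$, and $\delta<0.88$.
\end{proof}

By \eqref{final} we have $Q_n\ge\mu_n$. Moreover $Q_nv=\mu_nv$ implies $T_iv=0$,
that is $s_iv=v$, for all $i$. In the regular representation such a vector is a
multiple of $\sum_\sigma\sigma$, and this vector is indeed an eigenvector for
$\mu_n$. Together with \eqref{sym}, this proves Theorem~\ref{exact}.

\section{Asymptotics using an inversion formula}

We return to $P_n=P_n(q)$ with $0<q<1$. We put $\eps=1-q$ and
$b_n=1/\lambda_n(q)=\|P_n^{-1}\|$.

\subsection{The recurrence}

The identity behind the next proposition is Steinberg's alternating sum over
parabolic subgroups. It was applied to $P_n$ by Bo\.zejko and Speicher
\cite{BS2}, and it underlies the formulae for the inverse in \cite{MS}.

\begin{prop}\label{rec}
For any $n\ge2$, we have:
\begin{equation}\label{eqrec}
 b_n\ \le\ \frac1{1-q^{\binom n2}}\ \sum_{j\ge2}\
 \sum_{\substack{k_1+\dots+k_j=n\\ k_1,\dots,k_j\ge1}}b_{k_1}\cdots b_{k_j}.
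\end{equation}
\end{prop}

\begin{proof}
For a subset $J$ of $S=\{s_1,\dots,s_{n-1}\}$, let $P_J$ be the sum of
$q^{\ell(\sigma)}\sigma$ over the subgroup generated by $J$. Let $P^J$ be the same
sum over the permutations with no left descent in $J$. Then $P_n=P_JP^J$. The
longest permutation $w_0$ is the only one whose set of left descents is $S$, so
inclusion--exclusion gives $\sum_J(-1)^{|J|}P^J=q^{\binom n2}w_0$. Multiplying by
$P_n^{-1}$ on the right, we get
$$
 \Big(q^{\binom n2}w_0-(-1)^{n-1}\Big)P_n^{-1}=\sum_{J\ne S}(-1)^{|J|}P_J^{-1}.
$$
As $w_0$ is unitary, the inverse of the first factor has norm at most
$1/(1-q^{\binom n2})$. The proper subsets $J$ correspond to the compositions
$(k_1,\dots,k_j)$ of $n$ with $j\ge2$. For such a subset, $P_J$ is a product of
shifted copies of $P_{k_1},\dots,P_{k_j}$, so
$\|P_J^{-1}\|\le b_{k_1}\cdots b_{k_j}$.
\end{proof}

\subsection{The proof}

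The entries of $\eps^{n-1}\Gamma_n(q)^{-1}$ are rational functions of $q$. By
Theorem~\ref{main} they are bounded as $q\to1$, so they converge. Hence the limit
$$
 t_n=\lim_{q\to1}\eps^{n-1}b_n
$$
exists, and $4^{1-n}\le t_n\le1$. We define $\kappa$ by
$1/\kappa=\limsup_nt_n^{1/n}$. In particular $\kappa\le4$.

\begin{prop}
We have $\lim_{q\to1}\omega(q)/\eps=\kappa$.
\end{prop}

\begin{proof}
By Lemma~\ref{double}, $\limsup_{q\to1}\omega(q)/\eps\le(4n^2/t_n)^{1/n}$ for
every $n$. So this upper limit is at most $\kappa$.

Conversely, let $0<x<\kappa$, so that $A=\sum_{k\ge1}t_kx^k$ is finite. Fix an
integer $M$ such that $N=\binom{M+1}2$ is at least $10A$, and put
$$
 z=\eps x,\qquad U=2\eps A,\qquad \theta=\frac1{1-q^N},\qquad
 B_n=\sum_{k=1}^nb_kz^k .
$$
When $q\to1$, we have $B_M/\eps\to\sum_{k\le M}t_kx^k\le A$ and
$\theta U^2/\eps\to4A^2/N\le2A/5$. So for $q$ close enough to $1$,
$$
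 U<1,\qquad B_M\le\tfrac32\,\eps A,\qquad\hbox{and}\qquad
 \frac{\theta U^2}{1-U}\le\tfrac12\,\eps A .
$$
We claim that $B_n\le U$ for all $n$. This holds for $n\le M$. If $n>M$ and
$B_{n-1}\le U$, we apply \eqref{eqrec} to each $b_k$ with $M<k\le n$. All the
parts which occur are at most $n-1$, and therefore
$$
 B_n\le B_M+\theta\sum_{j\ge2}B_{n-1}^{\,j}
 \le\tfrac32\,\eps A+\frac{\theta U^2}{1-U}\le U .
$$
Thus $b_nz^n$ is bounded in $n$, which implies $\omega(q)\ge z=\eps x$.
\end{proof}

\begin{prop}
For any $n\ge1$, we have $t_n\le\frac52\,n\,5^{-n/2}$. In particular
$\kappa\ge\sqrt5$.
\end{prop}

\begin{proof}
Multiply \eqref{eqrec} by $\eps^{n-1}$ and let $q\to1$. A composition with $j$
parts contributes $O(\eps^{j-2})$, so that
$$
 t_n\le\binom n2^{-1}\sum_{k=1}^{n-1}t_kt_{n-k}.
$$
From $t_1=1$ we get $t_2\le1$, $t_3\le2/3$ and $t_4\le7/18$, which proves the
bound for $n\le4$. For $n\ge5$ we use induction and
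$\sum_kk(n-k)=(n^3-n)/6$. This gives $t_n\le\frac{25}{12}(n+1)5^{-n/2}$, and
$\frac{25}{12}(n+1)\le\frac52n$ precisely when $n\ge5$.
\end{proof}

These two propositions and \eqref{sym} give Theorem~\ref{asymp}.

\section{Applications}

The exact formula shows that the bottom of the spectrum undergoes a transition
as $q$ increases.

\begin{corollary}
The function $\omega$ is not real analytic on $(0,1)$. More precisely, it equals
$1/(1+q)$ for $0\le q\le1/12$, and it is strictly smaller for
$q>(\sqrt5-1)/2$.
\end{corollary}

\begin{proof}
The first part follows from Theorem~\ref{exact}. For the second one,
$\omega(q)\le\lambda_2(q)^{1/2}=(1-q)^{1/2}$, and $(1-q)(1+q)^2<1$ as soon as
$q+q^2>1$.
\end{proof}

Next we turn to the setting of \cite{BS2}. Let $W$ be a finite Coxeter group
with generators $s_1,\dots,s_r$ and length function $\ell$. Let $X_1,\dots,X_r$ be
self-adjoint operators on a Hilbert space which satisfy the braid relations of
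$W$. Then $X_w=X_{i_1}\cdots X_{i_\ell}$ does not depend on the choice of a
reduced word $w=s_{i_1}\cdots s_{i_\ell}$. Bo\.zejko and Speicher proved
\cite[Theorem~1.1]{BS2} that if all the $X_i$ are contractions, the block matrix
$(X_{v^{-1}w})_{v,w\in W}$ is positive semidefinite.

\begin{theorem}\label{cox}
If $\|X_i\|\le q<1$ for all $i$, then
$$
 \sum_{w\in W}X_w\ \ge\ (1-q)^r .
$$
\end{theorem}

\begin{proof}
We may assume that $q>0$. By the result just quoted, applied to the contractions
$X_i/q$, the block matrix $\Phi=\big(q^{-\ell(v^{-1}w)}X_{v^{-1}w}\big)$ is
positive semidefinite. Its diagonal blocks are the identity. The scalar matrix
$V=\big(q^{\ell(v^{-1}w)}\big)$ is the Varchenko matrix of the reflection
arrangement of $W$, where each chamber has $r$ walls. So $V-(1-q)^r\ge0$ by
Proposition~\ref{walls}. The entrywise product of this matrix with $\Phi$ is
positive semidefinite by Schur's theorem, that is,
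$$
 \big(X_{v^{-1}w}\big)_{v,w\in W}\ \ge\ (1-q)^r .
$$
It remains to evaluate both sides on a vector whose $|W|$ components are all
equal, and to divide by $|W|$.
\end{proof}

Equality holds when $W=(\mathbb Z/2)^r$ and $X_i=-q$. For $W=\Sn_n$ we get the
following comparison between a twisted Fock space and the full Fock space.

\begin{corollary}
Let $X$ be a self-adjoint operator on $H\otimes H$ which satisfies the
Yang--Baxter equation, with $\|X\|=q<1$. Let $X_i$ be its action on the factors
$i$ and $i+1$ of $H^{\otimes n}$. Then
$$
 (1-q)^{n-1}\ \le\ \sum_{w\in\Sn_n}X_w\ \le\ (1-q)^{-(n-1)} .
$$
\end{corollary}

\begin{proof}
The first inequality is Theorem~\ref{cox}. The second one holds because the norm
of the sum is at most $[n]_q!$.
\end{proof}

We finish with the statement announced in the introduction. It shows that the
constant of Dykema and Nica has the correct logarithmic order, although
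iterating their inequality is very wasteful.

\begin{prop}
Let $-1<q<1$. If $P_{m+1}(q)\ge\gamma'P_m(q)$ for all $m$, then
$$
 \gamma'\ \le\ \prod_{j\ge2}(1-|q|^j)
 =\exp\Big(-\frac{\pi^2/6+o(1)}{1-|q|}\Big)\quad\hbox{as $|q|\to1$.}
$$
\end{prop}

\begin{proof}
By the symmetry used for \eqref{sym} we may take $q\ge0$. Let $\Sn_{m+1}$ permute
the positions in the words of length $m+1$ on two letters $x$ and $y$, these
words being orthonormal. For combinations $v,w$ of words of length $k$, put
$\langle v,w\rangle_q=\langle v,P_kw\rangle$. For a letter $z$, let $\partial_z$
be the linear map which sends a word to the sum of the words obtained by deleting
one occurrence of $z$, with weight $q^j$ if $j$ letters follow this occurrence.
The coset decomposition of $P_{m+1}$ says that
$\langle v,wz\rangle_q=\langle\partial_zv,w\rangle_q$.

Define iterated $q$-commutators by $v_0=y$ and $v_{m+1}=xv_m-q^{m+1}v_mx$. As
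$v_m$ has degree $m+1$, we find
$$
 \partial_xv_{m+1}=x\,\partial_xv_m-q^{m+2}(\partial_xv_m)x,\qquad
 \partial_yv_{m+1}=x\,\partial_yv_m-q^{m+2}(\partial_yv_m)x .
$$
By induction, $\partial_xv_m=0$ and
$\partial_yv_m=\prod_{j=2}^{m+1}(1-q^j)\,x^m$. Moreover $v_m=x^my+wx$ for some
combination $w$ of words of length $m$. It follows that
$$
 \langle v_m,P_{m+1}v_m\rangle=[m]_q!\prod_{j=2}^{m+1}(1-q^j),\qquad
 \langle v_m,P_mv_m\rangle=[m]_q!+\langle w,w\rangle_q\ \ge\ [m]_q! .
$$
We conclude by letting $m$ tend to infinity. The asymptotic form of the infinite
product is classical.
\end{proof}

\end{document}
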